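\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem \ref{ThmMain}}
\newtheorem*{thmB}{Theorem \ref{ThmTransport}}
\newtheorem*{thmC}{Theorem \ref{ThmGroups}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\mk}{\mathrm{mk}}

\begin{document}

\title[Groups with isomorphic Tambarizations]{Non-isomorphic groups with isomorphic Tambarizations, and the isomorphism problem for monomial and crossed Burnside rings}
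\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka's Tambarization turns a semi-Mackey functor on a finite group into a Tambara functor. Its values include the Burnside ring and all fibered Burnside rings. We prove that the Tambarizations of the classical coefficient functors do not determine the group, even when they are taken together, at all subgroups, and with all restrictions, transfers and norms.

We first show that a certain kind of bijection between two groups, called a twinning, identifies their categories of Tambara functors with trivial action of the center, compatibly with Tambarization. We then construct arbitrarily large families of non-isomorphic groups related by twinnings which are isomorphisms on all subgroups whose chief factors have dimension below a given bound.

As an application, non-isomorphic groups can have isomorphic rings of monomial representations over $\mathbb{C}$. This answers a question left open by Boltje and Garc\'ia. The same groups have isomorphic crossed Burnside rings and isomorphic character ring Tambara functors.
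\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

In \cite{Nak}, Nakaoka associated a Tambara functor $\cT_M$ to each semi-Mackey functor $M$, and showed that $\cT$ is the equivariant form of the monoid-ring functor. He related it to the crossed Burnside ring, to the Witt-Burnside construction, and to the $F$-Burnside rings of Jacobson. Suppose that $M$ is defined on all finite groups, as cohomology and character rings are. Then $\cT_M(G)$ is an invariant of the group $G$, and one asks whether it determines $G$.

For trivial $M$ this is the isomorphism problem for the Burnside ring. Th\'evenaz \cite{Th} solved it in the negative, using groups of order $p^2q$ which go back to Rottl\"ander \cite{Ro}. Dade \cite{Da} had found non-isomorphic groups with the same character table and power maps. Kimmerle and Roggenkamp \cite{KR} obtained groups which share both these data and the table of marks.

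The first non-trivial coefficient functor is $M=\Hom(-,A)$, for an abelian group $A$. Here $\cT_M(G)$ is the $A$-fibered Burnside ring $B^A(G)$ of Dress \cite{Dr71}. For $A=\mathbb{C}^\times$ it is the ring $D(G)$ of monomial representations, the home of canonical Brauer induction. Its isomorphism problem was studied by M\"uller \cite{Mu} and Garc\'ia \cite{Ga}. The closest result to ours is due to Boltje and Garc\'ia \cite{BG}: the groups of Th\'evenaz have isomorphic rings $B^A$ when $A$ has no $p$-torsion. They leave open whether non-isomorphic groups can have isomorphic rings $D(G)$.

We solve this problem, together with the corresponding problem for every coefficient functor which satisfies one of the usual induction theorems. Let $\cX_d$ be the class of finite solvable groups whose chief factors have dimension at most $d$ over their prime fields. Thus $\cX_1$ is the class of supersolvable groups. The remaining terms are defined at the end of this section.

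\begin{thmA}
Let $d,n\ge1$. There are $n$ pairwise non-isomorphic solvable groups of odd order, any two of which, $G$ and $H$, have the following properties.
\begin{enumerate}
\item There are an isomorphism $K\mapsto K'$ of their subgroup lattices and an isomorphism $\Phi$ of their categories of central Tambara functors, with $(\Phi T)(K')=T(K)$.
\item For every global semi-Mackey functor $M$ which is computable on $\cX_d$, we have $\Phi\cT_{M|_G}\cong\cT_{M|_H}$, by an isomorphism preserving the standard bases.
\item For every global Tambara functor $T$ which is computable on $\cX_d$, we have $\Phi(T|_G)\cong T|_H$.
\end{enumerate}
\end{thmA}

Concretely, (2) gives ring isomorphisms $\cT_M(K)\cong\cT_M(K')$ for all $K\le G$, commuting with restrictions, conjugations, additive transfers and norms. The groups do not depend on $M$. Already for $d=1$ the theorem covers $H^i(-,A)$ for all $i\ge1$ and all $A$, the character ring, and the algebraic $K$-groups of group rings. Some hypothesis on $M$ is necessary (Remark \ref{RemSharp}).

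The proof has two parts. In section \ref{Sec2} we consider bijections $G\to H$ which preserve subgroups, and which preserve the conjugation action of each subgroup. We call them \emph{twinnings}.

\begin{thmB}
A twinning $G\to H$ induces isomorphisms $\Phi$ of the categories of central semi-Mackey functors, of central semi-Tambara functors, and of central Tambara functors. For each central semi-Mackey functor $M$ there is an isomorphism $\Phi\cT_M\cong\cT_{\Phi M}$ preserving the standard bases.
\end{thmB}

The difficulty here is the distributive law, since a twinning gives no functor from $G$-sets to $H$-sets. Nakaoka's adjunction reduces this law to a computation with marks. In section \ref{Sec3} we construct the groups.

\begin{thmC}
Let $q$ be an odd prime. There are $q$ pairwise non-isomorphic solvable groups of odd order, any two of which are related by an $\cX_{q-2}$-twinning.
\end{thmC}

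Like Rottl\"ander and Th\'evenaz, we vary a semidirect product by raising the acting character to a power. The new ingredient is the acting group. The change of character is realized on its quotient by a central subgroup, by an automorphism which fixes every subgroup, but no automorphism of the group itself realizes it.

Section \ref{Sec4} contains the applications. It also gives a pair of groups of order $2457$ for the special case of fibered Burnside rings. Our examples are not nilpotent, and we do not settle the isomorphism problem for $D(G)$ among $p$-groups.

\bigskip

All groups denoted by $G,H,K,J,L,X$ are finite. Monoids and (semi-)rings are commutative, except for group rings. We put ${}^gK=gKg^{-1}$. For $g\in G$, we write $\bar g$ for the permutation $x\mapsto gxg^{-1}$ of $G$, and for $K\le G$ we put $\bar K=\{\bar g\mid g\in K\}$.

\begin{dfn}\label{DefMack}
A \emph{semi-Mackey functor} $M$ on $G$ consists of monoids $M(K)$ for $K\le G$, and homomorphisms
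\[ r^K_J\colon M(K)\to M(J),\quad t^K_J\colon M(J)\to M(K),\quad c_g\colon M(K)\to M({}^gK) \]
for $J\le K$ and $g\in G$. Each of the three families is functorial, the $c_g$ commute with $r$ and $t$, and $c_g$ is the identity of $M(K)$ if $g\in K$. For $X,J\le K$ we require
\begin{equation}\label{EqMackey}
r^K_Xt^K_J(m)=\prod_{g\in X\backslash K/J}t^X_{X\cap{}^gJ}\,r^{{}^gJ}_{X\cap{}^gJ}\,c_g(m).
\end{equation}
We call $M$ \emph{central} if $c_z$ is the identity for all $z\in Z(G)$. Equivalently, $c_g$ depends only on $\bar g$.
\end{dfn}

This is equivalent to the definition by a pair of functors $(M^\ast,M_\ast)$ on finite $G$-sets, with $M(K)=M(G/K)$; see \cite{Bouc} and \cite[\S3.2]{Nak}. We use both descriptions.

\begin{dfn}
A \emph{global semi-Mackey functor} $M$ assigns a monoid to each finite group, and functorial restriction and transfer maps to each injective homomorphism. These two maps are mutually inverse for an isomorphism, inner automorphisms act trivially, and (\ref{EqMackey}) holds. On the subgroups of $G$ it gives a central semi-Mackey functor $M|_G$.

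Let $\cX$ be a class of finite groups closed under subgroups and isomorphisms. We say that $M$ is \emph{computable on $\cX$} if, for every $K$, restriction identifies $M(K)$ with the set of families
\[ (m_X\in M(X))_{X\le K,\ X\in\cX} \]
which are compatible with restrictions and with conjugation by $K$.
\end{dfn}

If $M$ is computable on $\cX$, it is computable on every larger class. Indeed, a compatible family for the larger class is determined by its members indexed by $\cX$.

\begin{ex}\label{ExComp}
The following functors are computable on $\cX_1$.
\begin{enumerate}
\item $H^i(-,A)$, for $i\ge1$ and trivial coefficients $A$. It is computable on groups of prime power order, by the stable element theorem \cite[XII.10]{CE}.
\item The character ring $R(-)$, with either addition and induction, or multiplication and tensor induction. It is computable on nilpotent groups, by Brauer's characterization of characters \cite[\S11.1]{Se}.
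\item $K_i(\Lambda[-])$, for any ring $\Lambda$. It is a module over the Swan ring, so it is computable on hyperelementary groups by the induction theorems of Swan and Dress \cite{Sw,Dr73}.
\end{enumerate}
\end{ex}

\section{Transport of Tambara functors}\label{Sec2}

\subsection{Review on Tambarization}

A \emph{semi-Tambara functor} $T$ is a pair of semi-Mackey functors, one additive and one multiplicative, with the same underlying sets, restrictions and conjugations. Each value is required to be a semi-ring, and the two transfers satisfy an identity for each exponential diagram of $G$-sets \cite{Tam}, \cite[\S2.1]{Nak}. We write $\tr$ and $\nm$ for the two transfers, and $T^\mu$ for the multiplicative semi-Mackey functor. If the values are rings, $T$ is a \emph{Tambara functor}. It is \emph{central} if $T^\mu$ is. A \emph{global Tambara functor} is a pair of global semi-Mackey functors which gives a Tambara functor on each finite group.

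\begin{fact}[{\cite[\S\S2.3, 2.4]{Nak}}]\label{FactNak}
Let $M$ be a semi-Mackey functor on $G$. For a finite $G$-set $Y$, let $\cS_M(Y)$ be the set of isomorphism classes of pairs $(A\to Y,m)$, with $A$ a finite $G$-set and $m\in M(A)$.

Then $\cS_M$ is a semi-Tambara functor. Sums are disjoint unions. Products are fibered products, labelled by the product of the pulled back labels. Restrictions are pull-backs, and additive transfers are compositions. The norm along $\eta\colon Y_1\to Y_2$ sends $(A\to Y_1,m)$ to
\[ (\Pi_\eta A\to Y_2,\ M_\ast(\rho)M^\ast(\lambda)m). \]
Here $\Pi_\eta$ is right adjoint to pull-back along $\eta$, the map $\lambda\colon Y_1\times_{Y_2}\Pi_\eta A\to A$ is the counit, and $\rho$ is the projection to $\Pi_\eta A$.

The functor $\cS$ is left adjoint to $T\mapsto T^\mu$. The counit $\cS_{T^\mu}\to T$ sends $(A\to Y,m)$ to the additive transfer of $m$. The levelwise ring completion $\cT_M$ of $\cS_M$ is a Tambara functor, and $\cS_M\to\cT_M$ is universal among morphisms from $\cS_M$ to Tambara functors.
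\end{fact}

For $L\le K$ and $m\in M(L)$, put $[L,m]_K=(G/L\to G/K,m)$. Decomposition into orbits shows that the additive monoid $\cS_M(K)$ is free on these elements, where $(L,m)$ runs over representatives of the $K$-conjugacy classes of pairs. This is the \emph{standard basis} of $\cS_M(K)$ and of $\cT_M(K)$. We have
\begin{equation}\label{EqBasis}
\tr_J^K[L,m]_J=[L,m]_K,\qquad c_g[L,m]_K=[{}^gL,c_gm]_{{}^gK}.
\end{equation}
In particular, $\cS_M$ and $\cT_M$ are central if $M$ is.

\subsection{Marks and double cosets}

The following mark maps are standard for rings of this type \cite{Dr71,Bo}. We need their behavior under norms. For $X\le K$, define a map to the monoid semi-ring of $M(X)$ by
\[ \mk_X\colon\cS_M(K)\to\N[M(X)],\qquad (A\to G/K,m)\mapsto\sum_a[M^\ast(a)m], \]
where $a$ runs over the $G$-maps $G/X\to A$ over $G/K$. Thus
\begin{equation}\label{EqMark}
\mk_X[L,m]_K=\sum_{\substack{g\in X\backslash K/L\\ X\le{}^gL}}[r^{{}^gL}_Xc_g(m)].
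\end{equation}

\begin{lem}\label{LemMarks}
\begin{enumerate}
\item The maps $\mk_X$, for $X\le K$, are semi-ring homomorphisms. They are jointly injective on $\cS_M(K)$, and their linear extensions are jointly injective on $\cT_M(K)$.
\item $\mk_X\circ r^K_J=\mk_X$ for $X\le J\le K$.
\item For $X,J\le K$ and $\alpha\in\cS_M(J)$, we have
\[ \mk_X(\nm_J^K\alpha)=\prod_{g\in X\backslash K/J}\N[t^X_{X\cap{}^gJ}]\bigl(\mk_{X\cap{}^gJ}(c_g\alpha)\bigr). \]
\end{enumerate}
\end{lem}
\begin{proof}
The homomorphism property and (2) follow from the universal property of pull-backs.

Take a non-zero element $\sum n_{L,m}[L,m]_K$ of $\cT_M(K)$, written in the standard basis. Choose $X$ of maximal order among the subgroups which occur, and represent all pairs with a subgroup conjugate to $X$ in the form $(X,m)$. By (\ref{EqMark}), the $X$-mark is
\[ \sum_m n_{X,m}\sum_{g\in N_K(X)/X}[c_gm]. \]
The inner sums have disjoint supports, so the mark is non-zero. This proves (1).

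For (3), let $\alpha=(A\to G/J,m)$ and let $\eta\colon G/J\to G/K$ be the projection. Put
\[ Y=G/X\times_{G/K}G/J\cong\coprod_{g\in X\backslash K/J}G/(X\cap{}^gJ), \]
with projection $\eta_X\colon Y\to G/X$. By adjunction, the maps $a\colon G/X\to\Pi_\eta A$ over $G/K$ correspond to the maps $b\colon Y\to A$ over $G/J$. Such a $b$ is an arbitrary family of maps $b_g$, one on each orbit. The pull-back of $\rho$ along $a$ is $\eta_X$, so the Mackey condition gives
\[ M^\ast(a)M_\ast(\rho)M^\ast(\lambda)m=M_\ast(\eta_X)M^\ast(b)m=\prod_g t^X_{X\cap{}^gJ}\bigl(M^\ast(b_g)m\bigr). \]
Summing over the families $(b_g)$, we obtain (3).
\end{proof}

\begin{dfn}\label{DefTwin}
A bijection $\varphi\colon G\to H$ is a \emph{twinning} if the following hold.
\begin{enumerate}
\item[(T1)] A subset $K\subseteq G$ is a subgroup if and only if $K':=\varphi(K)$ is a subgroup of $H$.
\item[(T2)] For every $K\le G$, we have $\varphi\bar K\varphi^{-1}=\overline{K'}$ as groups of permutations of $H$.
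\end{enumerate}
It is an \emph{$\cX$-twinning} if moreover $\varphi\colon K\to K'$ is an isomorphism whenever $K$ or $K'$ belongs to $\cX$. We call $g'\in H$ a \emph{partner} of $g\in G$ if $\varphi\bar g\varphi^{-1}=\overline{g'}$.
\end{dfn}

The inverse of a twinning is a twinning. The map $K\mapsto K'$ preserves orders, inclusions and intersections. Each element of $K$ has a partner in $K'$, and $({}^gL)'={}^{g'}L'$ whenever $g'$ is a partner of $g$.

\begin{lem}\label{LemCosets}
Let $\varphi$ be a twinning and $X,J\le K\le G$. There are systems of representatives $g_1,\dots,g_s$ of $X\backslash K/J$ and $g_1',\dots,g_s'$ of $X'\backslash K'/J'$ such that each $g_i'$ is a partner of $g_i$.
\end{lem}
\begin{proof}
Fix $\gamma\in\bar K$ and put $\Delta=\bar X\gamma\bar J$. The preimage of $\Delta$ in $K$ has $|\Delta|\,|K|/|\bar K|$ elements, and is a union of $(X,J)$-double cosets. Each of them has a representative $g$ with $\bar g=\gamma$, and so has $|X||J|/|X\cap\gamma(J)|$ elements. Hence their number is
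\[ \frac{|\Delta|\,|K|\,|X\cap\gamma(J)|}{|\bar K|\,|X|\,|J|}. \]
By (T1) and (T2), the same number is obtained in $H$ for $\varphi\gamma\varphi^{-1}$. Now let $\gamma$ run over representatives of $\bar X\backslash\bar K/\bar J$.
\end{proof}

\subsection{Transport along a twinning}

Fix a twinning $\varphi\colon G\to H$. For a central semi-Mackey functor $M$ on $G$, define
\[ (\Phi M)(K')=M(K),\quad r^{K'}_{J'}=r^K_J,\quad t^{K'}_{J'}=t^K_J,\quad c_{g'}=c_g, \]
where $g'$ is a partner of $g$. Since $M$ is central, $c_{g'}$ is well defined. For a central semi-Tambara functor, we apply $\Phi$ to both of its semi-Mackey functors.

\begin{thm}\label{ThmTransport}
A twinning $G\to H$ induces isomorphisms $\Phi$ of the categories of central semi-Mackey functors, of central semi-Tambara functors, and of central Tambara functors. For each central semi-Mackey functor $M$ there is an isomorphism $\Phi\cT_M\cong\cT_{\Phi M}$ preserving the standard bases.
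\end{thm}
\begin{proof}
By (T2), each element of $K'$ is a partner of an element of $K$, and so acts trivially on $(\Phi M)(K')$. Formula (\ref{EqMackey}) for $\Phi M$ follows from Lemma \ref{LemCosets}. The other axioms are immediate. Thus $\Phi M$ is a central semi-Mackey functor, and the inverse of $\Phi$ is induced by $\varphi^{-1}$.

\begin{claim}\label{ClaimS}
The additive maps $\iota\colon\cS_M(K)\to\cS_{\Phi M}(K')$, $[L,m]_K\mapsto[L',m]_{K'}$, are semi-ring isomorphisms. They commute with $r$, $c$, $\tr$ and $\nm$.
\end{claim}
\begin{proof}[Proof of Claim \ref{ClaimS}]
By (T2), $K$-conjugacy of pairs $(L,m)$ corresponds to $K'$-conjugacy of pairs $(L',m)$. So $\iota$ is well defined and bijective. It commutes with $\tr$ and $c$ by (\ref{EqBasis}).

By (\ref{EqMark}) and Lemma \ref{LemCosets}, we have $\mk_{X'}\circ\iota=\mk_X$. Parts (1) and (2) of Lemma \ref{LemMarks} now show that $\iota$ preserves products and the unit, and commutes with $r$.

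Finally, apply Lemma \ref{LemMarks}(3) in both groups, with the representatives of Lemma \ref{LemCosets}. The two products agree factor by factor, so
\[ \mk_{X'}(\nm_{J'}^{K'}\iota\alpha)=\mk_X(\nm_J^K\alpha)=\mk_{X'}(\iota\,\nm_J^K\alpha) \]
for all $X\le K$. Since marks are jointly injective, $\iota$ commutes with $\nm$.
\end{proof}

Let $T$ be a central semi-Tambara functor on $G$. The counit $\cS_{T^\mu}\to T$ is surjective at every level, since it sends $[K,m]_K$ to $m$. Applying $\Phi$ and Claim \ref{ClaimS}, we obtain a levelwise surjection
\[ \cS_{\Phi(T^\mu)}\longrightarrow\Phi T \]
which is a morphism of both the additive and the multiplicative semi-Mackey functors. When we pass to finite $H$-sets, it remains surjective, and it commutes with restrictions and with both transfers along all $H$-maps. Its source is a semi-Tambara functor on $H$. The semi-ring axioms and the identities for exponential diagrams therefore hold in $\Phi T$. So $\Phi T$ is a central semi-Tambara functor, and its values are rings exactly when those of $T$ are. By symmetry, $\Phi$ is an isomorphism of categories in both cases.

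It follows that $\Phi\cS_M\to\Phi\cT_M$ is universal among morphisms to central Tambara functors on $H$. The same is true of $\cS_{\Phi M}\to\cT_{\Phi M}$. Hence $\iota$ extends to an isomorphism $\Phi\cT_M\cong\cT_{\Phi M}$.
\end{proof}

\subsection{Global functors}

\begin{prop}\label{PropGlobal}
Let $\varphi\colon G\to H$ be an $\cX$-twinning. If $M$ is a global semi-Mackey functor or a global Tambara functor which is computable on $\cX$, then $\Phi(M|_G)\cong M|_H$.
\end{prop}
\begin{proof}
For $X\le G$ in $\cX$, the group isomorphism $\varphi\colon X\to X'$ induces an isomorphism $\theta_X\colon M(X)\to M(X')$. These maps commute with restrictions and transfers between subgroups in $\cX$. They satisfy $\theta c_g=c_{g'}\theta$, because $\varphi\bar g=\overline{g'}\varphi$.

By (T2), the $\theta_X$ carry the compatible families for $K$ bijectively to those for $K'$. We obtain isomorphisms $\theta_K\colon M(K)\to M(K')$ for all $K\le G$, commuting with restrictions and conjugations.

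The equality $\theta_Kt^K_J=t^{K'}_{J'}\theta_J$ can be checked after restriction to each $X'\le K'$ in $\cX$. Expand both sides by (\ref{EqMackey}), with the representatives of Lemma \ref{LemCosets}. Only transfers between subgroups in $\cX$ remain, and these commute with $\theta$.

For a global Tambara functor this argument applies to both structures, with the same maps $\theta_K$.
\end{proof}

\section{Construction of the groups}\label{Sec3}

Fix an odd prime $q$. By Dirichlet's theorem, we can choose an odd prime $p$ of multiplicative order $q-1$ modulo $q^2$, and a prime $\ell\equiv1\pmod{q^2}$. These three primes are distinct.

\subsection{The acting group}

Let $\zeta$ be a primitive $q$-th root of unity. Put $\pi=\zeta-1$ and $O=\Z[\zeta]/(q^2)$. The ring $O$ is free over $\Z/q^2$ with basis $1,\pi,\dots,\pi^{q-2}$. Let $f\colon O\to\Z/q^2$ be the coefficient of $\pi^{q-2}$. The pairing $(x,y)\mapsto f(xy)$ is perfect, since its matrix is anti-triangular with anti-diagonal entries $1$.

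Let $P=O\times O\times\Z/q^2$, with the multiplication
\[ (x,y,s)(x_1,y_1,s_1)=(x+x_1,\ y+y_1,\ s+s_1+f(\pi xy_1)). \]
The element $z=(0,0,1)$ is central of order $q^2$, and
\begin{equation}\label{EqComm}
[(x,0,0),(0,y,0)]=z^{f(\pi xy)}.
\end{equation}
The formula $\tau(x,y,s)=(\zeta x,\zeta^{-1}y,s)$ defines an automorphism of $P$ of order $q$. Let $\langle u\rangle$ be cyclic of order $q^4$, acting on $P$ by $\tau$, and put
\[ Q=(P\rtimes\langle u\rangle)/\langle u^{q^2}z^{-1}\rangle. \]
Then $P$ embeds in $Q$, and $Q/P$ is cyclic of order $q^2$. Moreover $u^q$ is central in $Q$, and $u^{q^2}=z$.

\begin{lem}\label{LemPower}
Let $g=hu^i$, where $h\in P$ and $q\nmid i$. Then $g^q\in u^{qi}\langle z^q\rangle$ and $g^{q^2}=z^i$.
\end{lem}
\begin{proof}
Write $h=(x,y,s)$ and $\xi=\zeta^i$. We have $g^q=h\,\tau^i(h)\cdots\tau^{i(q-1)}(h)\,u^{qi}$. Since $\sum_{a=0}^{q-1}\xi^a=0$, the product of the first $q$ factors is
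\[ \Bigl(0,\ 0,\ qs+f\bigl(\pi xy\sum_{0\le a<b<q}\xi^{a-b}\bigr)\Bigr). \]
In $\Z[\zeta]$ we have
\[ \sum_{0\le a<b<q}\xi^{a-b}=\sum_{c=1}^{q-1}c\,\xi^c=\frac{q}{\xi-1}, \]
and $\pi/(\xi-1)$ is a unit. So the last coordinate is divisible by $q$. This gives the first assertion, and the second follows by taking $q$-th powers.
\end{proof}

Put $Z=\langle z\rangle$ and $\Gamma=P/Z=O\times O$. Then $Q/\langle u^q\rangle=\Gamma\rtimes\langle\tau\rangle$. Choose $\omega\in\F_\ell^\times$ of order $q^2$, and define characters of $\Gamma$ by
\[ \lambda_1(x,y)=\omega^{f(x)},\qquad\lambda_2(x,y)=\omega^{f(y)}. \]
Let $W$ be the $\F_\ell Q$-module obtained by inducing $\lambda_1\oplus\lambda_2$ to $\Gamma\rtimes\langle\tau\rangle$ and inflating to $Q$. Define
\[ E=W\rtimes Q. \]
The element $u^q$ is central in $E$. Let $\nu\colon E\to\Z/q^2$ be the homomorphism with kernel $WP$ and $\nu(u)=1$.

The next two lemmas are all that we use about $E$.

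\begin{lem}\label{LemFlex}
If $g\in E$ and $q\nmid\nu(g)$, then $u^q\in\langle g\rangle Z$.
\end{lem}
\begin{proof}
The $q$-part $g_q$ of $g$ is conjugate to an element of $Q$, and $\nu(g_q)=\nu(g)$. Since $u^q$ and $z$ are central, Lemma \ref{LemPower} gives $g_q^q\in u^{q\nu(g)}Z$. This coset generates the group $\langle u^q\rangle/Z$ of order $q$.
\end{proof}

\begin{lem}\label{LemRigid}
Let $\beta$ be an automorphism of $E$ with $\nu\circ\beta=e\nu$, where $e\in(\Z/q^2)^\times$. Then $e^{2(q-1)}=1$.
\end{lem}
\begin{proof}
Replace $\beta$ by $\beta^{q-1}$. Then $e\equiv1\pmod q$, and we must show $e^2=1$.

Since $W$ is a normal Sylow subgroup, $\beta$ induces an automorphism of $Q=E/W$, which we also call $\beta$. It preserves $P$ and the isomorphism class of the module $W$. We have $\beta(u)\in Pu^e$. By Lemma \ref{LemPower},
\[ \beta(z)=\beta(u)^{q^2}=z^e. \]
So $\beta$ acts on $\Gamma$. As $e\equiv1\pmod q$, the element $\beta(u)$ acts on $\Gamma$ by $\tau$. Hence $\beta$ commutes with $\tau$ on $\Gamma$.

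The characters of $\Gamma$ which occur in $W$ form two $\tau$-orbits, those of $\lambda_1$ and $\lambda_2$, and $\beta$ permutes these orbits. Replace $\beta$ by $\beta^2$. Then each orbit is preserved, and we must show $e=1$.

Write $\lambda_1\circ\beta=\lambda_1\circ\tau^a$ and $\beta(x,y)=(x_1,y_1)$. Since $\beta$ commutes with $\tau$, we have $f(\zeta^ix_1)=f(\zeta^{i+a}x)$ for all $i$. The powers of $\zeta$ span $O$ and the pairing is perfect, so $x_1=\zeta^ax$. In the same way, $y_1=\zeta^by$ for some $b$ independent of $(x,y)$.

Apply $\beta$ to (\ref{EqComm}). We obtain $f(\pi\zeta^{a+b}xy)=e f(\pi xy)$ for all $x,y$, and thus
\[ \pi(\zeta^{a+b}-e)=0\quad\text{in }O. \]
Lift $e$ to an integer, and let $v$ be the $\pi$-adic valuation on $\Z[\zeta]$, so that $v(q)=q-1$. Then $v(\zeta^{a+b}-e)\ge2q-3\ge3$, while $v(e-1)\ge q-1\ge2$. If $\zeta^{a+b}\ne1$, we would have $v(\zeta^{a+b}-e)=1$. So $\zeta^{a+b}=1$ and $v(e-1)\ge2q-3>q-1$. This means $q^2\mid e-1$.
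\end{proof}

\subsection{The twinnings}

Let $V=\F_{p^{q-1}}$, and choose $\varepsilon\in V^\times$ of order $q^2$. By the choice of $p$, we have $V=\F_p[\varepsilon]$. For each of the $q$ elements $k\in\Z/q^2$ with $k\equiv1\pmod q$, put $\chi_k(g)=\varepsilon^{k\nu(g)}$ and
\[ G_k=V\rtimes_{\chi_k}E,\qquad(v,g)(w,h)=(v+\chi_k(g)w,\ gh). \]
This is a solvable group of order $p^{q-1}\ell^{2q}q^{4q}$, and $Z$ is central in it.

\begin{thm}\label{ThmGroups}
Let $q$ be an odd prime. There are $q$ pairwise non-isomorphic solvable groups of odd order, any two of which are related by an $\cX_{q-2}$-twinning.
\end{thm}
\begin{proof}
We show that the groups $G_k$ have these properties. Let $G=G_k$ and $H=G_j$.

\smallskip
\noindent\underline{The groups are not isomorphic}
\smallskip

Suppose $G\cong H$. The isomorphism preserves the normal Sylow subgroup $V$, and induces an automorphism $\beta$ of $E$. It preserves the kernel $\ker\nu$ of the action on $V$, so $\nu\circ\beta=e\nu$ for some unit $e$.

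Consider the actions of $u$ and $\beta(u)$. They show that multiplication by $\varepsilon^k$ and multiplication by $\varepsilon^{je}$ are conjugate $\F_p$-linear maps of $V$. These two elements therefore have the same minimal polynomial, and $je=kp^i$ in $\Z/q^2$ for some $i$.

Raise this equation to the power $2(q-1)$. By Lemma \ref{LemRigid} and the choice of $p$, we obtain $j^{2(q-1)}=k^{2(q-1)}$. Since $j$ and $k$ lie in a group of order $q$, we conclude that $j=k$.

\smallskip
\noindent\underline{Definition of $\varphi$}
\smallskip

Put $E_0=\{g\in E\mid q\text{ divides }\nu(g)\}$. The characters $\chi_k$ and $\chi_j$ agree on $E_0$, so $N=V\rtimes E_0$ is the same group in $G$ and in $H$. Define $\varphi\colon G\to H$ by
\[ \varphi(v,g)=(\kappa(g)v,\ g),\qquad
\kappa(g)=\begin{cases}1&(g\in E_0),\\[2pt] \dfrac{1-\chi_j(g)}{1-\chi_k(g)}&(g\notin E_0).\end{cases} \]
This is a bijection, and its inverse is obtained by exchanging $k$ and $j$. It is the identity on $N$ and on $E$. The function $\kappa$ depends only on $\nu(g)$, and for all $g\in E$ we have
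\begin{equation}\label{EqKappa}
\kappa(g)(1-\chi_k(g))=1-\chi_j(g).
\end{equation}

Choose an integer $s$ with $j(1+qs)=k$ in $\Z/q^2$. For $h\in E$, put $h^\sharp=hu^{qs\nu(h)}$, using any integer representative of $\nu(h)$. Then $\chi_j(h^\sharp)=\chi_k(h)$, and $h^\sharp$ induces the same inner automorphism of $E$ as $h$. Moreover,
\begin{equation}\label{EqSharp}
h^\sharp\in hZ\ \text{ if }h\in E_0,\qquad h^\sharp\in\langle h\rangle Z\ \text{ for all }h\in E.
\end{equation}
The first assertion holds since $u^{q^2}=z$. The second then follows from Lemma \ref{LemFlex}.

In $G$, conjugation by $w\in V$ and by $h\in E$ is given by
\[ {}^w(v,g)=(v+(1-\chi_k(g))w,\ g),\qquad{}^h(v,g)=(\chi_k(h)v,\ hgh^{-1}). \]
The same formulas hold in $H$ with $\chi_j$. Using (\ref{EqKappa}), we obtain
\begin{equation}\label{EqEquiv}
\varphi({}^wx)={}^w\varphi(x),\qquad\varphi({}^hx)={}^{h^\sharp}\varphi(x)\qquad(x\in G).
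\end{equation}

\smallskip
\noindent\underline{Confirmation of (T1)}
\smallskip

Every subgroup $K\le G$ is of one of the following types.
\begin{enumerate}
\item[(a)] $K\le N$.
\item[(b)] $K={}^wR$, with $w\in V$ and $R\le E$.
\item[(c)] $K=V\rtimes R$, with $R\le E$ and $R\not\le E_0$.
\end{enumerate}
Indeed, suppose $K\not\le N$. Then $K\cap V$ is stable under multiplication by $\varepsilon$, so it is $V$ or $0$. In the first case $K$ is of type (c). In the second case $|K|$ is prime to $p$. By Hall's theorem, $K$ then lies in a conjugate of $E$, and is of type (b).

In type (a), $\varphi$ is the identity on $K$. In type (b), by (\ref{EqEquiv}), it is the isomorphism ${}^wg\mapsto{}^wg$ onto the subgroup ${}^wR$ of $H$. In type (c), it maps $K$ onto the subgroup $V\rtimes R$ of $H$. Together with the same argument for $\varphi^{-1}$, this proves (T1).

In type (c), $V$ is a minimal normal subgroup of both $K$ and $K'$, and has dimension $q-1$. So neither group belongs to $\cX_{q-2}$. Hence $\varphi$ is an isomorphism on $K$ whenever $K$ or $K'$ belongs to $\cX_{q-2}$.

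\smallskip
\noindent\underline{Confirmation of (T2)}
\smallskip

By symmetry, it suffices to show that every element of $K$ has a partner in $K'$. Since $Z$ is central in $H$, it is enough to find one in $K'Z$. By (\ref{EqEquiv}), $(v,h^\sharp)$ is a partner of $(v,h)$, and ${}^w(h^\sharp)$ is a partner of ${}^wh$.

In type (a), $(v,h^\sharp)\in(v,h)Z$ by the first part of (\ref{EqSharp}). In types (b) and (c), we have $h^\sharp\in RZ$ for all $h\in R$ by the second part. Thus ${}^w(h^\sharp)\in K'Z$ in type (b), and $(v,h^\sharp)\in K'Z$ in type (c).
\end{proof}

\begin{thm}\label{ThmMain}
Let $d,n\ge1$. There are $n$ pairwise non-isomorphic solvable groups of odd order, any two of which, $G$ and $H$, have the following properties.
\begin{enumerate}
\item There are an isomorphism $K\mapsto K'$ of their subgroup lattices and an isomorphism $\Phi$ of their categories of central Tambara functors, with $(\Phi T)(K')=T(K)$.
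\item For every global semi-Mackey functor $M$ which is computable on $\cX_d$, we have $\Phi\cT_{M|_G}\cong\cT_{M|_H}$, by an isomorphism preserving the standard bases.
\item For every global Tambara functor $T$ which is computable on $\cX_d$, we have $\Phi(T|_G)\cong T|_H$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{ThmGroups} with a prime $q\ge\max(n,d+2)$. Its twinnings are $\cX_d$-twinnings. Then (1) follows from Theorem \ref{ThmTransport}, and (3) from Proposition \ref{PropGlobal}. Combining these two results, we obtain
\[ \Phi\cT_{M|_G}\cong\cT_{\Phi(M|_G)}\cong\cT_{M|_H}. \]
Both isomorphisms preserve the standard bases, which proves (2).
\end{proof}

\begin{rem}\label{RemSharp}
The hypothesis on $M$ cannot be omitted. Let $G\not\cong H$ be related by a twinning. In the Burnside group of $K$ modulo $2$, take the span of the $K/L$ with $L$ isomorphic to a subgroup of $G$, and divide by the span of those with $|L|<|G|$. This defines a global Mackey functor $M$.

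It vanishes on all subgroups of $H$ and on all proper subgroups of $G$, while $M(G)=\Z/2$. The two groups have the same number of conjugacy classes of subgroups. So the rank of $\cT_M(G)$ exceeds that of $\cT_M(H)$ by one.
\end{rem}

\section{Relation with other constructions}\label{Sec4}

Unless otherwise stated, $G$ and $H$ are now non-isomorphic groups related by an $\cX_1$-twinning $\varphi$. Such groups exist by Theorem \ref{ThmGroups}.

\subsection{Relation with the fibered Burnside ring}

For $M=\Hom(-,A)=H^1(-,A)$, the ring $\cT_M(K)$ is the fibered Burnside ring $B^A(K)$, with its usual basis. Example \ref{ExComp}(1), Proposition \ref{PropGlobal} and Theorem \ref{ThmTransport} give the following.

\begin{cor}
For every abelian group $A$ and every $K\le G$, there is a ring isomorphism $B^A(K)\cong B^A(K')$ preserving the standard bases. These isomorphisms commute with restriction, conjugation, induction and multiplicative induction. In particular, $D(G)\cong D(H)$.
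\end{cor}

If one asks only for an isomorphism of the rings $B^A$, much smaller groups suffice.

\begin{prop}
There are two non-isomorphic groups of order $2457=3^3\cdot7\cdot13$ whose $A$-fibered Burnside rings are isomorphic for every abelian group $A$.
\end{prop}
\begin{proof}
Let $C=\langle x,y\mid x^9=1,\ y^3=x^3,\ xy=yx\rangle$ and $B=\F_7\times\F_{13}$. For $k=1,2$, let $\Sigma_k=B\rtimes C$, where $x$ acts by $(2,1)$ and $y$ acts by $(1,3^k)$. In both cases, $C$ acts through the full group $\mu_3\times\mu_3$ of pairs of cube roots of unity, with kernel $\langle x^3\rangle$.

An isomorphism $\Sigma_1\to\Sigma_2$ would induce an automorphism of $C$ sending $x$ into $x\langle x^3\rangle$ and $y$ into $y^2\langle x^3\rangle$. It would send $x^3=y^3$ both to $x^3$ and to $x^6$, which is impossible.

The conjugacy classes of subgroups of $\Sigma_k$ are represented by the groups $UR$, where $U$ is a product of some of the two factors of $B$, and $R\le C$. The abelianization of $UR$ is $U^R\times R$, which does not depend on $k$. Let $I$ be the set of factors occurring in $U^R$. The normalizer of $UR$ acts on $\Hom(UR,A)$ through the surjection $C/R\to\mu_3^I$. So the standard bases of $B^A(\Sigma_1)$ and $B^A(\Sigma_2)$ have the same index set.

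Let $X=U_0R_0$. The $X$-mark of $[UR,m]$ is zero unless $U_0\le U$ and $R_0\le R$. In that case, let $U^\perp$ be the complement of $U$ in $B$. The $X$-fixed cosets of $UR$ are represented by the elements $vg$, with $v\in(U^\perp)^{R_0}$ and $g\in C/R$. Such a $v$ centralizes $X$. Hence the mark is
\[ |(U^\perp)^{R_0}|\cdot\frac{|C:R|}{3^{|I|}}\sum_{a\in\mu_3^I}[(a\cdot m)|_X]. \]
This does not depend on $k$. By Lemma \ref{LemMarks}(1), the identification of the bases is a ring isomorphism.
\end{proof}

\subsection{Relation with characters and the crossed Burnside ring}

\begin{cor}\label{CorChar}
For every $K\le G$, the bijection $\varphi\colon K\to K'$ preserves conjugacy classes and powers, and composition with it maps $\mathrm{Irr}(K')$ onto $\mathrm{Irr}(K)$. The resulting isomorphisms $R(K')\cong R(K)$ commute with restriction, conjugation, induction and tensor induction.
\end{cor}
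\begin{proof}
Conjugacy classes are preserved by (T2). Powers are preserved since $\varphi$ is an isomorphism on cyclic subgroups. Apply Proposition \ref{PropGlobal} to the global Tambara functor $R(-)$. Restriction to cyclic subgroups shows that the inverse of $\theta_K$ is composition with $\varphi$. This map preserves inner products and degrees, so it preserves irreducible characters.
\end{proof}

The crossed Burnside ring $B^c(K)$ has coefficients in $K$ itself, acted on by conjugation. As this monoid need not be commutative, a separate argument is required.

We recall the following from \cite{OY}. The ring $B^c(K)$ has a basis of $K$-conjugacy classes of pairs $[L,a]$, with $L\le K$ and $a\in C_K(L)$. For $X\le K$, the formula
\[ \mk_X[L,a]=\sum_{gL\in(K/L)^X}gag^{-1} \]
defines a ring homomorphism from $B^c(K)$ to the center of $\Z[C_K(X)]$. These homomorphisms are jointly injective.

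\begin{cor}
For every $K\le G$, the map $[L,a]\mapsto[L',\varphi(a)]$ is a ring isomorphism $B^c(K)\cong B^c(K')$.
\end{cor}
\begin{proof}
Applying (T2) to cyclic subgroups, we see that $\varphi(C_K(X))=C_{K'}(X')$ for all $X\le K$. By (T2) again, the given map is a bijection of the bases. By Lemma \ref{LemCosets}, it is compatible with the marks, through the linear extension of $\varphi$.

The structure constants of class sums are determined by the character table. So Corollary \ref{CorChar}, applied to $C_K(X)$, shows that $\varphi$ is a ring isomorphism from the center of $\Z[C_K(X)]$ to that of $\Z[C_{K'}(X')]$. The assertion follows from the injectivity of the marks.
\end{proof}

\subsection{Relation with the Witt-Burnside construction}

By Brun's theorem \cite{Br}, in the form given in \cite[\S3.2]{Nak}, the functor $T\mapsto T(1)^G$ from Tambara functors on $G$ to rings has a left adjoint $\mathbb{W}^G$. The value of $\mathbb{W}^G(\Lambda)$ at $K$ is the Witt-Burnside ring $\mathbb{W}_K(\Lambda)$ of Dress and Siebeneicher \cite{DS}. This ring is already determined by the table of marks. A twinning identifies the whole Tambara functors.

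\begin{cor}
For every ring $\Lambda$, the Tambara functor $\mathbb{W}^G(\Lambda)$ is central, and $\Phi\mathbb{W}^G(\Lambda)\cong\mathbb{W}^H(\Lambda)$ naturally in $\Lambda$.
\end{cor}
\begin{proof}
For $g\in Z(G)$, the maps $c_g$ form an automorphism of any Tambara functor $T$, and this automorphism is the identity on $T(1)^G$. By adjunction, it is the identity of $\mathbb{W}^G(\Lambda)$. The same holds for $H$.

For central $T$, we have $(\Phi T)(1)^H=T(1)^G$ by (T2). By Theorem \ref{ThmTransport}, $\Phi\mathbb{W}^G$ and $\mathbb{W}^H$ are therefore left adjoint to the same functor on central Tambara functors on $H$.
\end{proof}

\end{document}
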